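\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\hCl}{\widehat{\mathrm{Cl}}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\KK}{K\!K}
\newcommand{\KR}{K\!R}

\title[T-duality for equivariant affine torus bundles]
{Freed--Moore $K$-theory and topological T-duality
for equivariant affine torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

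\begin{document}

\begin{abstract}
We prove topological T-duality in Freed--Moore $K$-theory for affine torus bundles of any rank, equivariant under a proper action of a locally compact group. The T-duality transformation is a $\KK$-equivalence exactly when the Poincar\'e condition holds on each fibre, and we compute its inverse. For compact Lie groups we also determine which pairs have a T-dual.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Freed--Moore $K$-theory}

Let $G$ be a group with a homomorphism $\phi : G \to \{\pm 1\}$. The $K$-theory of Freed and Moore \cite{FM} is twisted equivariant $K$-theory in which $g \in G$ acts antilinearly when $\phi(g) = -1$. We denote it by $K_G^{\A + j}(Y)$, where $\A$ is a twist and $\phi$ is understood. An equivariant real vector bundle $V$ contributes a further twist, written $K_G^{\A + V + j}(Y)$; a trivial line raises $j$ by one. For a compact Lie group, ungraded twists are classified by $H^3_G(Y; \Z(\phi))$, and we then write a class $h$ in place of $\A$.

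For $\phi = 1$ this is complex twisted equivariant $K$-theory. If moreover $G = \Z/2$ and $\R_1$ is the sign representation, then $K_G^{h + \R_1 + j + 1}$ is the variant $K_\pm^{h + j}$ studied in \cite{G1}. For $G = \Z/2$ and $\phi \neq 1$ we get twisted $\KR$-theory.

\subsection{Main theorem}

Gomi \cite{G1} established a T-duality for Real circle bundles over a finite $\Z/2$-CW complex, with isomorphisms
$$
K^{h + j}_{\Z/2}(E) \cong K^{\hat h + j - 1}_\pm(\hat E), \qquad
K^{h + j}_\pm(E) \cong K^{\hat h + j - 1}_{\Z/2}(\hat E).
$$
Our purpose is to remove the restrictions on the group, on $\phi$, on the rank, on the monodromy and on the base.

Let $\Lambda \to X$ be a $G$-equivariant local system with fibre $\Z^n$. Put $V = \Lambda \otimes \R$ and $\TT = V/\Lambda$. An \textit{affine torus bundle} modelled on $\Lambda$ is a $G$-equivariant torsor $\pi : E \to X$ under the bundle of groups $\TT$. A Real circle bundle is the case where $G = \Z/2$ acts on $\Lambda = \Z$ by the sign. Given a second bundle $\hat\pi : \hat E \to X$, modelled on $\hat\Lambda$, we write $p$ and $\hat p$ for the projections of $E \times_X \hat E$ to $E$ and $\hat E$.

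The first theorem concerns a \textit{pair} $(E, h)$, where $h \in H^3_G(E; \Z(\phi))$. Here we take $\hat\Lambda = \Hom(\Lambda, \Z(\phi))$. Following \cite{BS, DS1}, we call two pairs \textit{T-dual} if $h$ and $\hat h$ are restrictions of one Thom class on the fibrewise join (Definition \ref{dfn:dual}). Let $F^2$ be the second term of the Leray--Serre filtration of $H^3_G(E; \Z(\phi))$, and put $\Omega = H^0_G(X; \wedge^2\Lambda^* \otimes \Z(\phi))$.

\begin{thm} \label{thm:pair}
Let $G$ be a compact Lie group and $X$ a locally contractible $G$-space.
\begin{itemize}
\item[(a)] A pair $(E, h)$ has a T-dual if and only if $h \in F^2$. This always holds when $n = 1$.
\item[(b)] The Chern classes of its T-duals fill one coset of the image of a differential $d_2 : \Omega \to H^2_G(X; \hat\Lambda)$. For fixed $\hat E$, the classes $\hat h$ fill one coset of $\hat\pi^*(\ker \pi^*)$.
\item[(c)] If $\Omega = 0$, in particular if $n = 1$, the T-dual is unique up to isomorphism.
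\item[(d)] If $(E, h)$ and $(\hat E, \hat h)$ are T-dual, there are twists $\A$, $\hat\A$ of classes $h$, $\hat h$ and an isomorphism $p^*\A \to \hat p^*\hat\A$ satisfying the Poincar\'e condition below.
\end{itemize}
\end{thm}

Now let $E$ and $\hat E$ be any affine torus bundles of rank $n$, with possibly graded twists $\A$ and $\hat\A$, and let $\U : p^*\A \to \hat p^*\hat\A$ be an isomorphism. Fix $x \in X$ and ignore $G$. Restricting $\U$ to $E_x \times \{\hat e\}$ and to $\{e\} \times \hat E_x$ shows that both twists are trivial on the fibres. A choice of trivializations turns $\U$ into a line bundle $L_x$ on $E_x \times \hat E_x$. Its degree on the product of two loops defines a pairing
$$
\langle \ , \ \rangle : \ \Lambda_x \times \hat\Lambda_x \longrightarrow \Z,
$$
which is independent of the choice. The \textit{Poincar\'e condition} \cite{BRS} asks that this pairing be unimodular for every $x$.

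Pulling back along $p$, applying $\U$ and pushing forward along $\hat p$ defines a class in Kasparov's equivariant theory over $X$,
$$
T_\U \in \KK_X(\Gamma_0(\A) \otimes \Cl(V), \Gamma_0(\hat\A)).
$$
The following is our main result.

\begin{thm} \label{thm:main}
Let a locally compact group $G$ act properly on a locally compact space $X$, and let $\U : p^*\A \to \hat p^*\hat\A$ be as above.
\begin{itemize}
\item[(a)] The class $T_\U$ is invertible if and only if $\U$ satisfies the Poincar\'e condition.
\item[(b)] In that case, the composition of $T_\U$ with the transformation $T_{\U^*}$ of the inverse isomorphism is the Morita equivalence given by $\A \otimes \wedge V$.
\item[(c)] In that case, there are isomorphisms of $K^*_G(X)$-modules
$$
K_G^{\A + V + *}(E) \cong K_G^{\hat\A + *}(\hat E), \qquad
K_G^{\A + *}(E) \cong K_G^{\hat\A + \hat V + *}(\hat E).
$$
\end{itemize}
\end{thm}

The precise form of (b) is formula \eqref{eq:inversion}. Together, the two theorems give $K_G^{h + V + *}(E) \cong K_G^{\hat h + *}(\hat E)$ for all T-dual pairs and all compact Lie groups.

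For $n = 1$, T-duality is defined in \cite{G1} by the relations
\begin{equation} \label{eq:relations}
c_1(\hat E) = \pi_*h, \quad
c_1(E) = \hat\pi_*\hat h, \quad
c_1(E) \cup c_1(\hat E) = 0, \quad
p^*h = \hat p^*\hat h.
\end{equation}
T-dual pairs in our sense satisfy them. The converse turns out to be false, although the relations still determine the $K$-groups.

\begin{thm} \label{thm:weak}
Let $G = \Z/2$, let $\phi$ be arbitrary, and let $\hat E$ denote a Real circle bundle over a finite $G$-CW complex $X$.
\begin{itemize}
\item[(a)] If $(E, h)$ and $(\hat E, \hat h)$ satisfy \eqref{eq:relations}, then $K_G^{h + V + j}(E) \cong K_G^{\hat h + j}(\hat E)$ as groups. After localization at any prime, the two sides are isomorphic as graded $K_G^*(X)$-modules.
\item[(b)] For some $X$ and $(E, h)$, the relations \eqref{eq:relations} have two non-isomorphic solutions $(\hat E, \hat h)$.
\end{itemize}
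\end{thm}

For $\phi \neq 1$, part (a) is the isomorphism $\KR^{h + j}(E) \cong \KR^{\hat h + j - 1}(\hat E)$ of \cite[Conjecture 5.13]{G1}, under exactly the relations proposed there, for finite complexes. The correspondence of pairs in \cite[Conjecture 5.12]{G1} is supplied by Theorem \ref{thm:pair}.

Part (b) shows that the uniqueness in \cite[Theorem 1.1(b)]{G1} needs the definition by Thom classes. The proof of \cite[Theorem 1.2]{G1} starts from a Thom class, and for such pairs Theorem \ref{thm:main} recovers that theorem in full. For the other solutions of \eqref{eq:relations}, we do not know whether a module isomorphism exists before localization.

\subsection{Background}

Topological T-duality began with \cite{BEM}. Without a group action, the isomorphism in $K$-theory is proved for principal circle bundles in \cite{BS}, for principal torus bundles in \cite{BRS}, and for bundles with monodromy in \cite{Bar1, Bar2}. Besides \cite{G1}, the closest equivariant results are the following.
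\begin{itemize}
\item Dove and Schick \cite{DS2} treat compact Lie groups, $\phi = 1$ and principal circle bundles over finite $G$-CW complexes. They leave the case of rank $n > 1$ open.
\item Baraglia \cite{Bar3} treats any rank for $G = \Z/2$ and $\phi \neq 1$, over a compact smooth manifold and under the Poincar\'e condition.
\item Gomi, Kubota and Thiang \cite{GKT} treat any rank and any $\phi$ when $G$ is finite, $X$ is a point and $\hat E$ is the Pontryagin dual of the lattice, so that it has a fixed point.
\end{itemize}
Theorem \ref{thm:main} covers all these situations and settles the case left open in \cite{DS2}. For principal bundles there is also an approach through crossed products, developed over groupoids by Daenzer \cite{Dae} and for finite groups over a point by Schneider \cite{Sch}.

The proofs in \cite{G1, DS2, Bar3} reduce to a single orbit and then analyse the action on one fibre. We instead compose the two transformations globally, as Mukai does for abelian varieties \cite{Muk}. The new step is to give the composite kernel an invariant flat structure along $\hat E$ with prescribed holonomy. This can be done by averaging, because such structures form an affine space. Fourier series then identify the resulting family of Dirac operators with a Bott class. That last computation is classical for a single torus, and it underlies the link with the Baum--Connes map used in \cite{EH, GKT}.

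Theorem \ref{thm:pair} is an equivariant form of the existence results of \cite{BRS, Bar2, Bar3}. Its proof adapts the fibrewise join of \cite{DS1}.

\subsection{Outline of the paper}

Section \ref{sec:review} recalls twists and Kasparov theory, and proves a lemma on the Dirac class. Section \ref{sec:computation} computes the composite kernel. Section \ref{sec:duality} proves the three theorems and gives two examples.

\subsection{Convention}

Groups and spaces are second countable, locally compact and Hausdorff, and $\phi$ is continuous. The action of $G$ on $X$ is proper. Hence there is a \textit{cut-off function}: a continuous $\rho : X \to [0, \infty)$ whose support meets the saturation of each compact set in a compact set, and such that $\int_G \rho(g^{-1}x)\,dg = 1$ for left Haar measure \cite[VII, \S 2.4]{Bou}. By averaging, $V$ has an invariant metric, which we fix.

The action of $V$ on $E$ is written additively. We orient $S^1 \times S^1$ so that the degree of a line bundle is the winding number, along the first circle, of its holonomy around the second. Numbers of statements in \cite{G1} refer to the arXiv version.

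\section{Twisted $K$-theory and the Dirac class} \label{sec:review}

\subsection{Review of twists}

A \textit{twist} on a $G$-space $Y$ is a locally trivial bundle $\A \to Y$ of graded $C^*$-algebras, whose fibre is the algebra of compact operators on a nonzero separable graded complex Hilbert space. It carries a continuous action of $G$ by even $*$-isomorphisms of fibres, which are linear or antilinear according to $\phi$.

An \textit{isomorphism} $\U : \A \to \mathcal{B}$ is an equivariant bundle of graded imprimitivity $\A$-$\mathcal{B}$-bimodules over $\C$. Isomorphisms compose by tensor product, and the conjugate bimodule $\U^*$ is the inverse. Wherever $\A$ and $\mathcal{B}$ are trivialized, ignoring $G$, the bimodule $\U$ amounts to a graded Hermitian line bundle. In particular, the even unitary bimodule automorphisms of a fibre of $\U$ are the scalars in $U(1)$.

If $G$ is a compact Lie group and $Y$ is locally contractible, the isomorphism classes of ungraded twists are in natural bijection with $H^3_G(Y; \Z(\phi))$ \cite{FHT, FM, G2}. These references present a twist as an extension of a groupoid; the corresponding $\A$ is the bundle of compact operators on a locally universal twisted Hilbert bundle. We use this classification only for Theorems \ref{thm:pair} and \ref{thm:weak}.

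\subsection{Review of Kasparov theory}

We work with separable graded \textit{real} $C^*$-algebras. The algebra $A = \Gamma_0(\A)$ of sections vanishing at infinity is one, and $G$ acts on it by real linear automorphisms. This is how $\phi$ is absorbed. Functions in $C_0(Y)$ are real valued.

For $G$-$C_0(X)$-algebras we put $\KK_X(A, B) = \mathcal{R}\KK^G(X; A, B)$, and $\otimes$ denotes the graded tensor product over $C_0(X)$. We use two facts from \cite[\S 2]{Kas2}.
\begin{itemize}
\item[(K1)] The Kasparov product, written as composition, and $\otimes$ form a symmetric monoidal category. Equivariant homomorphisms give morphisms, and equivariant graded Morita equivalences give isomorphisms. Restriction to a point of $X$ and to the trivial group is a functor.
\item[(K2)] Let $(\HH_1, 0)$ and $(\HH_2, \sF_2)$ be composable cycles, with $\sF_2$ self-adjoint. Put $t_\xi(\eta) = \xi \otimes \eta$. The product is represented by any cycle $(\HH_1 \otimes \HH_2, \sF)$ with $\sF$ self-adjoint such that $\sF t_\xi - (-1)^{|\xi|} t_\xi \sF_2$ is compact, for homogeneous $\xi$ spanning a dense subspace of $\HH_1$.
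\end{itemize}
We also need an elementary remark.
\begin{itemize}
\item[(K3)] Let $(\HH, \sF)$ be a cycle in which $\sF$ is self-adjoint and invariant, and graded commutes with the algebra. Let $\HH_0$ be a closed submodule preserved by $G$, by $\sF$ and by the algebra, such that $(1 - \sF^2)a \in \mathbb{K}(\HH_0)$ for all $a$. Then $(\HH_0, \sF)$ has the same class. Indeed, the paths in $\HH$ that end in $\HH_0$ form a homotopy.
\end{itemize}
We write $A$ also for the identity of $A$, and suppress permutations of tensor factors.

Let $\Cl = \Cl(V)$ and $\Cl^-$ be the section algebras of the Clifford bundles with $v^2 = |v|^2$ and $v^2 = -|v|^2$. For a twist $\A$ on $E$ and $j \geq 0$ we set
$$
K_G^{\A + j}(E) = \KK_X(C_0(X), A \otimes \Cl(\R^j)),
$$
and extend by periodicity. Replacing $A$ by $A \otimes \Cl(V)$ defines $K_G^{\A + V + j}(E)$. For compact $G$ and $X$ this is the operator algebraic model of Freed--Moore $K$-theory; see \cite{Kub, GKT}.

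\subsection{The Dirac class}

On $\wedge V$ put $\gamma(v) = v \wedge {} + \iota_v$ and $\bar\gamma(v) = v \wedge {} - \iota_v$. These anticommuting actions identify $\Cl^- \otimes \Cl$ with $\mathrm{End}(\wedge V)$. They define an invertible class
$$
\mu \in \KK_X(\Cl^- \otimes \Cl, C_0(X)).
$$
Let $D = \sum_k \bar\gamma(v_k) \partial_{v_k}$, where $(v_k)$ is an orthonormal basis of $V_x$. The \textit{Dirac class}
$$
d_E \in \KK_X(C_0(E) \otimes \Cl, C_0(X))
$$
is represented by $\chi(D)$ on the field $L^2(E_x; \wedge V_x)$, where $\Cl$ acts by $\gamma$. Here $\chi$ is any continuous odd function tending to $1$ at $+\infty$, and it may be rescaled by an invariant positive function on $X$. The same formula defines $d_V$ for the fibres of $V$.

Let $\ell(x)$ be one quarter of the least length of a nonzero vector in $\Lambda_x$. This function is continuous and invariant. The \textit{Bott class} $\beta \in \KK_X(C_0(X), C_0(V) \otimes \Cl)$ is represented by multiplication by $v/\max(\ell, |v|)$ on $C_0(V) \otimes \Cl$. Bott periodicity says that
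\begin{equation} \label{eq:bott}
d_V \circ \beta = 1.
\end{equation}
This is the $O(n)$-equivariant statement for $\R^n$ \cite[\S 5]{Kas1}, transported to $V$ by the frame bundle \cite[\S 3]{Kas2}.

The ball bundle $B = \{ |v| < \ell \}$ is open both in $V$ and in $\TT$. Let $j_V$ and $j_\TT$ be the extensions by zero from $C_0(B)$. Let $\beta_B \in \KK_X(\Cl^-, C_0(B))$ be the class of the operator $-\gamma(v)/\ell$ on $\Gamma_0(B; \wedge V)$, where $\Cl^-$ acts by $\bar\gamma$.

\begin{lem} \label{lem:bott}
We have $d_\TT \circ (j_\TT \beta_B \otimes \Cl) = \mu$.
\end{lem}

\begin{proof}
Choose $\chi$ with Fourier transform supported in $[-1, 1]$. By finite propagation speed, $\chi(\ell D)$ is convolution on $V_x$ with a distribution supported in $\{|v| \leq \ell\}$. On $\TT_x$ it is convolution with the periodization of that distribution. For $v, w \in B_x$ and $0 \neq \lambda \in \Lambda_x$ we have $|v - w - \lambda| > 2\ell$. So the two operators have the same compression to $L^2(B_x; \wedge V_x)$. These compressions represent the restrictions of $d_V$ and $d_\TT$ to $C_0(B) \otimes \Cl$. We may therefore replace $\TT$ by $V$.

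Let $\nu$ be the automorphism of $\Cl$ induced by $v \mapsto -v$. By (K3), the class $j_V\beta_B$ is obtained from $\Cl^- \otimes \beta$ by applying $\nu$ and then $\mu$. Hence $d_V \circ (j_V\beta_B \otimes \Cl)$ is the composition
$$
\Cl^- \otimes \Cl_2 \overset{\beta}{\longrightarrow}
\Cl^- \otimes C_0(V) \otimes \Cl_1 \otimes \Cl_2 \overset{\nu \otimes 1}{\longrightarrow}
\Cl^- \otimes C_0(V) \otimes \Cl_1 \otimes \Cl_2 \longrightarrow C_0(X).
$$
Here $\Cl_1$ and $\Cl_2$ are copies of $\Cl$, and the last arrow is $\mu$ on $\Cl^- \otimes \Cl_1$ and $d_V$ on $C_0(V) \otimes \Cl_2$.

The group $O(2)$ acts on $\Cl_1 \otimes \Cl_2 = \Cl(V \otimes \R^2)$. Both $\nu \otimes 1$ and the flip come from reflections, so they are homotopic. With the flip in place of $\nu \otimes 1$, the composition is $\mu \otimes (d_V \circ \beta)$, which is $\mu$ by \eqref{eq:bott}.
\end{proof}

\section{Computation on the correspondence space} \label{sec:computation}

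In this section we are in the setting of Theorem \ref{thm:main}. Put $A = \Gamma_0(\A)$, $\hat A = \Gamma_0(\hat\A)$ and $\hCl = \Cl(\hat V)$. The sections of $\U$ form a Hilbert module over $C_0(E) \otimes \hat A$. Since $p$ is proper, $A$ acts on it by compact operators. With the zero operator we get a class $[\U] \in \KK_X(A, C_0(E) \otimes \hat A)$, and we define
$$
T_\U = (d_E \otimes \hat A) \circ ([\U] \otimes \Cl).
$$

Let $Y = E \times_X E$, with points $y = (e', e)$. On $Y \times_X \hat E$ consider the bundle of $\A_{e'}$-$\A_e$-bimodules
$$
\M_{(e', e, \hat e)} = \U_{(e', \hat e)} \otimes_{\hat\A_{\hat e}} \U^*_{(e, \hat e)}.
$$
Over the diagonal $e' = e$ it is canonically $\A_e$. Its sections define the class
$$
[\M] = (C_0(E) \otimes [\U^*]) \circ [\U] \in \KK_X(A, C_0(E) \otimes C_0(\hat E) \otimes A).
$$
Since $\otimes$ is a bifunctor, $d_E$ can be moved past $T_{\U^*}$. This gives
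\begin{equation} \label{eq:composite}
T_{\U^*} \circ (T_\U \otimes \hCl) = (d_E \otimes A) \circ (\kappa \otimes \Cl),
\end{equation}
where
$$
\kappa = (C_0(E) \otimes d_{\hat E} \otimes A) \circ ([\M] \otimes \hCl)
\in \KK_X(A \otimes \hCl, C_0(E) \otimes A).
$$
Our aim is to compute $\kappa$.

\subsection{Flat structure}

\begin{dfn}
A \textit{flat structure} on $\M$ is a continuous family of even unitary bimodule isomorphisms
$$
P(\hat v) : \ \M_{(y, \hat e)} \longrightarrow \M_{(y, \hat e + \hat v)}, \qquad \hat v \in \hat V_x,
$$
such that $P(\hat v)P(\hat w) = P(\hat v + \hat w)$.
\end{dfn}

The group acts on flat structures by $(gP)(\hat v) = g P(g^{-1}\hat v) g^{-1}$. Over the diagonal, the identity maps of $\A_e$ form an invariant flat structure $P^0$.

\begin{lem} \label{lem:flat}
There is a $G$-invariant flat structure on $\M$ which restricts to $P^0$ over the diagonal.
\end{lem}

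\begin{proof}
Let $P$ and $P'$ be flat structures over a subset of $Y$. Their ratio is a continuous $U(1)$-valued function of $(y, \hat e, \hat v)$, equal to $1$ at $\hat v = 0$. Since $\hat V$ is a vector bundle, $P' = e^{2\pi i b}P$ for a unique continuous real function $b$ vanishing at $\hat v = 0$. It satisfies
\begin{equation} \label{eq:cocycle}
b(y, \hat e, \hat v + \hat w) = b(y, \hat e + \hat w, \hat v) + b(y, \hat e, \hat w),
\end{equation}
because the difference of the two sides is continuous, integer valued, and zero at $\hat v = \hat w = 0$. Conversely, every continuous solution of \eqref{eq:cocycle} carries $P$ to a flat structure.

Equation \eqref{eq:cocycle} is linear over the functions of $y$. So flat structures form an affine space, in which we may take convex combinations with weights depending on $y$. The action of $g$ is affine, since it replaces $b$ by $\phi(g)\, b \circ g^{-1}$.

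Flat structures exist locally. Fix $y = (e', e)$ over $x$. Trivialize $\A$ near $e'$ and $e$, and $\hat E$ near $x$. Then $\M$ amounts to a line bundle on $O \times \hat E_x$, where $O$ is a neighbourhood of $y$. On $\{y\} \times \hat E_x$ this line bundle is isomorphic to $L_x|_{\{e'\} \times \hat E_x} \otimes (L_x|_{\{e\} \times \hat E_x})^{-1}$, which is trivial because $E_x$ is connected. As $\hat E_x$ is compact, a section of norm one extends to $O \times \hat E_x$ after shrinking $O$. We declare this section parallel.

A partition of unity on $Y$ now gives a global flat structure $P_1$. Write $gP_1 = e^{2\pi i b_g}P_1$. The function $b_g$ is jointly continuous in $g$ and the other variables. Put
$$
P_2 = \exp\Bigl(2\pi i \int_G \rho(g^{-1}x)\, b_g \, dg\Bigr) P_1.
$$
Over a point $y$, this is the barycentre of the $gP_1$ for the probability measure $\rho(g^{-1}x)\,dg$. By left invariance of $dg$, it is $G$-invariant.

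Finally, write $P^0 = e^{2\pi i b}P_2$ over the diagonal. By uniqueness, $b \circ g = \phi(g) b$. Extend $b$ to $Y$ by the equivariant retraction $(e', e) \mapsto (e, e)$. Then $e^{2\pi i b}P_2$ has the required properties.
\end{proof}

Let $Z = V \times_X E$, and let $r : Z \to Y$ be the covering $r(v, e) = (e + v, e)$. For the rest of this section we assume the Poincar\'e condition.

\begin{lem} \label{lem:holonomy}
The following statements hold.
\begin{itemize}
\item[(a)] The pairing gives an isomorphism $\Lambda \cong \Hom(\hat\Lambda, \Z(\phi))$ of equivariant local systems.
\item[(b)] The flat structure in Lemma \ref{lem:flat} can be chosen so that, over $y = r(v, e)$,
$$
P(\hat\lambda) = e^{2\pi i \langle v, \hat\lambda \rangle} \qquad (\hat\lambda \in \hat\Lambda_x).
$$
\end{itemize}
\end{lem}

\begin{proof}
Take $P$ as in Lemma \ref{lem:flat}. For $\hat\lambda \in \hat\Lambda_x$, the map $P(\hat\lambda)$ is a scalar. It is independent of $\hat e$, since it commutes with every $P(\hat v)$. Thus each $y$ determines a character of $\hat\Lambda_x$.

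Put $\Lambda' = \Hom(\hat\Lambda, \Z(\phi))$ and $V' = \Lambda' \otimes \R$. The characters form a continuous map $Y \to V'/\Lambda'$. It is equivariant because $P$ is invariant, and it vanishes on the diagonal. Its composition with $r$ has a unique continuous lift $\psi : Z \to V'$ with $\psi(0, e) = 0$. By uniqueness, $\psi$ is equivariant.

For $\lambda \in \Lambda_x$, the difference $\psi(v + \lambda, e) - \psi(v, e)$ lies in $\Lambda'_x$, so it is constant on the connected set $Z_x$. This defines a continuous equivariant homomorphism $\alpha : \Lambda \to \Lambda'$. The integer $\alpha(\lambda)(\hat\lambda)$ is the winding number of the holonomy around $\hat\lambda$ as $e'$ runs along $\lambda$. For fixed $e$, the line bundle describing $\M$ differs from $L_x$ by a pull-back from $\hat E_x$. Hence $\alpha(\lambda)(\hat\lambda) = \langle \lambda, \hat\lambda \rangle$, and unimodularity gives (a).

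Identify $V$ with $V'$ by $\alpha$. Then $\psi(v, e) - v$ is $\Lambda$-periodic in $v$. It descends to an equivariant map $f : Y \to V$ which vanishes on the diagonal. Replacing $P(\hat v)$ by $e^{-2\pi i \langle f(y), \hat v \rangle}P(\hat v)$ gives (b).
\end{proof}

\subsection{Fourier decomposition}

Fix $P$ as in Lemma \ref{lem:holonomy}. For $z = (v, e) \in Z$, let $\N_z$ be the space of sections $s$ of $\M$ over $\{r(z)\} \times \hat E_x$ such that
$$
s(\hat e + \hat v) = e^{-2\pi i \langle v, \hat v \rangle} P(\hat v) s(\hat e) \qquad (\hat v \in \hat V_x).
$$

\begin{lem} \label{lem:fourier}
The spaces $\N_{(v, e)}$ form an equivariant bundle of imprimitivity $\A_{e + v}$-$\A_e$-bimodules on $Z$, and $\N_{(0, e)} = \A_e$. For the Haar probability measure on $\hat E_x$, there is an orthogonal decomposition
$$
L^2(\hat E_x; \M_y) = \bigoplus_{r(z) = y} \N_z.
$$
\end{lem}

\begin{proof}
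By Lemma \ref{lem:holonomy}(b), the maps $e^{-2\pi i \langle v, \hat v \rangle}P(\hat v)$ depend only on the class of $\hat v$ in $\hat\TT_x$. They lift the free transitive action of $\hat\TT_x$ on $\hat E_x$. So evaluation at any $\hat e$ is an isomorphism $\N_z \to \M_{(r(z), \hat e)}$. Local sections of $\hat E$ give the bundle structure. Equivariance follows from the invariance of $P$ and from $\langle gv, g\hat v \rangle = \phi(g)\langle v, \hat v \rangle$. The claim for $v = 0$ holds because $P = P^0$ over the diagonal.

After choosing an origin in $\hat E_x$, we have $\N_{(v + \lambda, e)} = e^{-2\pi i \langle \lambda, \cdot \rangle}\N_{(v, e)}$. By unimodularity, these exponentials are all the characters of $\hat\TT_x$, each occurring once. The decomposition is therefore the Fourier series expansion.
\end{proof}

Give $\hat V$ the metric dual to that of $V$. Define the isometry $v \mapsto v^\flat$ from $V$ to $\hat V$ by $(v^\flat, \hat w) = \langle v, \hat w \rangle$. Then $(gv)^\flat = \phi(g)\, g(v^\flat)$. In the presence of the complex algebra $A$, the map $v \mapsto i v^\flat$ is therefore equivariant. It induces an equivariant isomorphism
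$$
\theta : \ A \otimes \Cl^- \longrightarrow A \otimes \hCl.
$$
The covering $r$ embeds $B \times_X E$ as an open subset of $Y$. Let $r_! : C_0(B) \otimes A \to C_0(E) \otimes A$ be the extension by zero.

\begin{prop} \label{prop:kernel}
We have $\kappa \circ \theta = r_! \circ (\beta_B \otimes A)$.
\end{prop}

\begin{proof}
We first find a cycle for $\kappa$. The module $\HH$ of this product has fibre $L^2(\hat E_x; \M_y \otimes \wedge\hat V_x)$ at $y$. By Lemma \ref{lem:fourier}, it is the completion of $\Gamma_c(Z; \N \otimes \wedge\hat V)$. Put $\chi_x(t) = t/\max(2\pi\ell(x), |t|)$. Let $\sF$ act on the summand at $(v, e)$ by
$$
\sF = \chi_x(-2\pi i \bar\gamma(v^\flat)) = \frac{-i\bar\gamma(v^\flat)}{\max(\ell, |v|)}.
$$
This operator is odd, self-adjoint and invariant, and it graded commutes with $A \otimes \hCl$. Moreover $1 - \sF^2 = \max(0, 1 - |v|^2/\ell^2)$. So $(1 - \sF^2)a$ is a compact operator of the submodule
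$$
\HH_0 = \Gamma_0(B \times_X E; \N \otimes \wedge\hat V)
$$
for every $a \in A \otimes \hCl$. In particular $(\HH, \sF)$ is a cycle.

To verify (K2), represent $d_{\hat E}$ by $\chi_x(\hat D)$. Let $O \subset Y$ be an open set over which $\hat E$ is trivial and $r$ has a section $z(y) = (v(y), e)$. Over $O$, evaluation identifies $\M_{(y, \hat e)}$ with $\N_{z(y)}$ for all $\hat e$. Hence
$$
\HH_y = \N_{z(y)} \otimes_\C L^2(\hat E_x; \wedge\hat V_x \otimes \C).
$$
The summand at $(v(y) + \lambda, e)$ corresponds to the character $e^{-2\pi i \langle \lambda, \cdot \rangle}$, on which $\hat D$ acts by $-2\pi i \bar\gamma(\lambda^\flat)$. It follows that
$$
\sF = 1 \otimes \chi_x\bigl(\hat D - 2\pi i \bar\gamma(v(y)^\flat)\bigr).
$$
The difference between the second factor and $\chi_x(\hat D)$ is block diagonal in the Fourier basis. Its blocks are continuous in $y$, and tend to zero as $\lambda \to \infty$, locally uniformly in $y$. So this difference is a norm continuous family of compact operators.

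The same holds for the commutator of $\chi_x(\hat D)$ with a continuous function $u$ on the torus. A compactly supported section $s$ of $\N_{z(y)}$ over $O$ is a compact operator from $C_0(E) \otimes A$ to the sections of $\N_{z(y)}$. Thus the condition in (K2) holds for the elements $\xi = s\,u \otimes w$ with $w \in \hCl$. As $O$ varies these span a dense subspace. Therefore $\kappa$ is represented by $(\HH, \sF)$, and by (K3) also by $(\HH_0, \sF)$.

Next, define an equivariant even unitary $J : \N \otimes \wedge V \to \N \otimes \wedge\hat V$ by
$$
J(s \otimes v_1 \wedge \dots \wedge v_k) = i^k s \otimes v_1^\flat \wedge \dots \wedge v_k^\flat.
$$
It satisfies $J\gamma(v) = i\bar\gamma(v^\flat)J$ and $J\bar\gamma(v) = i\gamma(v^\flat)J$. So $\kappa \circ \theta = r_! \circ b_1$, where $b_1$ is the case $t = 1$ of the following cycle $b_t$. Its module consists of the sections, vanishing at infinity, of
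$$
(v, e) \longmapsto \N_{(tv, e)} \otimes \wedge V_x
$$
over $B \times_X E$. The element $a \in A$ acts by $a(e + tv)$, the algebra $\Cl^-$ acts by $\bar\gamma$, and the operator is $-\gamma(v)/\ell$.

Taken together for $0 \le t \le 1$, these cycles form a homotopy in $\KK_X(A \otimes \Cl^-, C_0(B) \otimes A)$. Indeed, $(1 - |v|^2/\ell^2)\,a(e + tv)$ vanishes at infinity on $(B \times_X E) \times [0, 1]$, because $\pi$ is proper. Since $\N_{(0, e)} = \A_e$, we have $b_0 = \beta_B \otimes A$.
\end{proof}

\section{Topological T-duality for affine torus bundles} \label{sec:duality}

\subsection{The notion of pairs}

In this subsection and the next, $G$ is a compact Lie group, $X$ is locally contractible, and $\hat\Lambda = \Hom(\Lambda, \Z(\phi))$. Cohomology is that of the Borel construction, with coefficients in $\Z(\phi)$ unless others are shown. An isomorphism of pairs is an isomorphism of torsors over $X$ that respects the classes.

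Let $CE$ be the fibrewise cone of $E$, which is equivariantly homotopy equivalent to $X$. The group $H^q(CE_x, E_x; \Z)$ is $\wedge^{q-1}\Lambda_x^*$ for $q \geq 2$, and is zero otherwise. So there is a unique class
$$
\omega \in H^2_G(CE, E; \Lambda)
$$
restricting to the identity of $\Lambda_x$ on each fibre. Its image in $H^2_G(X; \Lambda)$ is the \textit{Chern class} $c_1(E)$. We write $\delta$ for the connecting maps of pairs of spaces. For $n = 1$, cup product with $\omega$ is the Thom isomorphism, and $\pi_*$ is defined by $\delta h = \omega \cup \pi_*h$.

For the bundle $\TT$, let $\iota \in H^1_G(\TT; \Lambda)$ be the class which vanishes on the zero section and satisfies $\delta\iota = \omega$. The next lemma is standard; the argument is that of \cite[Appendix A]{G1} and \cite[\S 3]{Bar1}.

\begin{lem} \label{lem:classify}
The Chern class is a bijection from the isomorphism classes of bundles modelled on $\Lambda$ to $H^2_G(X; \Lambda)$. Every class in $H^1_G(X; \Lambda)$ is $s^*\iota$ for an equivariant section $s$ of $\TT$.
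\end{lem}

\begin{proof}
Equivariant sections and torsors are classified by $H^0$ and $H^1$ of the simplicial space $G^\bullet \times X$, with coefficients in the sheaf of continuous sections of $\TT$. The sheaf of sections of $V$ has no cohomology in positive degrees, by partitions of unity and averaging over $G$. Hence the connecting map of $\Lambda \to V \to \TT$ is surjective onto $H^1_G(X; \Lambda)$ and bijective onto $H^2_G(X; \Lambda)$. On the Borel construction these maps are, up to universal signs, $s \mapsto s^*\iota$ and $E \mapsto c_1(E)$.
\end{proof}

The relative Leray--Serre spectral sequence of $(CE, E)$ has lowest row $H^*_G(X; \hat\Lambda)$, with edge map $\omega \cup {}$. It gives the exact sequence
\begin{equation} \label{eq:five}
0 \to H^1_G(X; \hat\Lambda) \overset{\omega\cup}{\to} H^3_G(CE, E) \to \Omega
\overset{d_2}{\to} H^2_G(X; \hat\Lambda) \overset{\omega\cup}{\to} H^4_G(CE, E).
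\end{equation}
The image of the last map is $F^2H^4_G(CE, E)$. Recall that $F^2$ consists of the classes that vanish over the $1$-skeleton of a CW approximation of $EG \times_G X$.

The fibrewise join of $E$ and $\hat E$ is
$$
S = (E \times_X C\hat E) \cup (CE \times_X \hat E) \ \subset \ Q = CE \times_X C\hat E.
$$
The cone points embed $E$ and $\hat E$ in $S$. On a fibre, $(Q_x, S_x)$ has no cohomology below degree $4$, and $H^4(Q_x, S_x; \Z) = \Lambda_x^* \otimes \hat\Lambda_x^*$. So we have the exact sequence
\begin{equation} \label{eq:join}
0 \to H^3_G(X) \to H^3_G(S) \overset{\delta}{\to} H^4_G(Q, S) \to H^4_G(X),
\end{equation}
and a class in $H^4_G(Q, S)$ is determined by its restrictions to the fibres.

Let $\partial : H^2_G(E \times_X \hat E) \to H^3_G(S)$ be the Mayer--Vietoris map. On a fibre, $\partial$ kills the classes pulled back from $E_x$ or $\hat E_x$. For classes $a$, $\hat a$ of degree one,
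\begin{equation} \label{eq:mv}
\delta\partial(a \times \hat a) = \pm\, \delta a \times \delta\hat a.
\end{equation}

\begin{dfn} \label{dfn:dual}
A \textit{Thom class} is a class $\Th \in H^3_G(S)$ with $\delta\Th = \omega \times \hat\omega$, where the coefficients are paired by $\Lambda \otimes \hat\Lambda \to \Z(\phi)$. The pairs $(E, h)$ and $(\hat E, \hat h)$ are \textit{T-dual} if $h = \Th|_E$ and $\hat h = \Th|_{\hat E}$ for some Thom class.
\end{dfn}

This relation is symmetric in the two pairs.

\begin{lem} \label{lem:thom}
A Thom class exists if and only if $c_1(E) \cup c_1(\hat E) = 0$. The Thom classes then form one coset of $H^3_G(X)$, and each satisfies
$$
\delta(\Th|_E) = \omega \cup c_1(\hat E), \qquad
\delta(\Th|_{\hat E}) = \hat\omega \cup c_1(E).
$$
\end{lem}

\begin{proof}
The image of $\omega \times \hat\omega$ in $H^4_G(X)$ is $c_1(E) \cup c_1(\hat E)$, so the first two claims follow from \eqref{eq:join}. For the formulas, restrict along the embeddings of $(CE, E)$ and $(C\hat E, \hat E)$ in $(Q, S)$ given by the cone points.
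\end{proof}

For $n = 1$, this lemma and the Mayer--Vietoris sequence show that T-dual pairs satisfy \eqref{eq:relations}. The next lemma extends \cite[Lemma 5.2]{G1}, which in turn follows \cite{BS}.

\begin{lem} \label{lem:gauge}
Suppose that $\delta\hat h = \hat\omega \cup c$ with $c \in H^2_G(X; \Lambda)$. Then translation by an equivariant section $s$ of $\hat\TT$ pulls $\hat h$ back to $\hat h + \hat\pi^*(s^*\iota \cup c)$.
\end{lem}

\begin{proof}
Regard $\hat\TT \times_X \hat E$ as a torus bundle over $\hat E$ by the second projection $\mathrm{pr}$. The action map $\mathrm{act}$ is a map of torsors from this bundle to $\hat E$, covering $\hat\pi$. Hence $\mathrm{act}^*\hat h$ and $\iota \cup c$ have the same image under $\delta$. Their difference is a pull-back by $\mathrm{pr}$, and restriction to the zero section shows that it is $\mathrm{pr}^*\hat h$. Now pull back the identity $\mathrm{act}^*\hat h = \mathrm{pr}^*\hat h + \iota \cup c$ along $\hat e \mapsto (s(\hat\pi\hat e), \hat e)$.
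\end{proof}

\subsection{The proof of Theorem \ref{thm:pair}}

We claim that a bundle $\hat E$ occurs in a T-dual of $(E, h)$ if and only if
\begin{equation} \label{eq:criterion}
\delta h = \omega \cup c_1(\hat E).
\end{equation}
Necessity is Lemma \ref{lem:thom}. Conversely, assume \eqref{eq:criterion}. Mapping it to $H^4_G(X)$ gives $c_1(E) \cup c_1(\hat E) = 0$, so there is a Thom class $\Th$. Since $\delta(\Th|_E) = \delta h$, the difference $h - \Th|_E$ is pulled back from $X$. Adding that class to $\Th$ proves the claim.

By Lemma \ref{lem:classify} and \eqref{eq:five}, equation \eqref{eq:criterion} has a solution exactly when $\delta h \in F^2$. Over a $1$-skeleton the map $\delta$ is injective on $H^3$, because the base has no third cohomology. So $\delta h \in F^2$ if and only if $h \in F^2$. For $n = 1$ the fibres have no cohomology in degrees $2$ and $3$, so every $h$ lies in $F^2$. This proves (a).

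By \eqref{eq:five}, the solutions $c_1(\hat E)$ form a coset of the image of $d_2$. For fixed $\hat E$, the Thom classes restricting to $h$ form a coset of $\ker\pi^* \subset H^3_G(X)$. This proves (b).

If $\Omega = 0$, then $\hat E$ is unique up to isomorphism. The kernel of $\pi^*$ is the image of $H^3_G(CE, E)$, which is $c_1(E) \cup H^1_G(X; \hat\Lambda)$ by \eqref{eq:five}. By Lemmas \ref{lem:classify}, \ref{lem:thom} and \ref{lem:gauge}, any two choices of $\hat h$ are then related by a translation of $\hat E$. This proves (c).

For (d), choose an ungraded twist $\mathcal{B}$ on $S$ of class $\Th$, and let $\A$ and $\hat\A$ be its restrictions. The join is the double mapping cylinder of $p$ and $\hat p$. So we may pull $\mathcal{B}$ back to $(E \times_X \hat E) \times [0, 1]$. By the classification of twists, the result is isomorphic to the pull-back of $p^*\A$. Composing with an automorphism, we arrange that this isomorphism is the identity at $0$. At $1$ it gives $\U : p^*\A \to \hat p^*\hat\A$.

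On a fibre, $\mathcal{B}$ is thus obtained by gluing trivial twists on the two halves of $S_x$ along $L_x$. Hence $\Th|_{S_x} = \pm\partial c_1(L_x)$. By \eqref{eq:mv}, the component of $c_1(L_x)$ in $\Lambda_x^* \otimes \hat\Lambda_x^*$ is plus or minus the canonical pairing, which is unimodular. \qed

\subsection{The proof of Theorem \ref{thm:main}}

Assume the Poincar\'e condition. The map $(t, e) \mapsto (e + t, e)$ identifies $\TT \times_X E$ with $Y$, and $C_0(\TT) \otimes A$ with $C_0(E) \otimes A$. It is a translation on each fibre over $e$, so it identifies the cycles for $d_\TT \otimes A$ and $d_E \otimes A$. It also carries $j_\TT \otimes A$ to $r_!$. Combining \eqref{eq:composite}, Proposition \ref{prop:kernel} and Lemma \ref{lem:bott}, we obtain
\begin{equation} \label{eq:inversion}
T_{\U^*} \circ (T_\U \otimes \hCl) \circ (\theta \otimes \Cl)
= \bigl(d_\TT \circ (j_\TT\beta_B \otimes \Cl)\bigr) \otimes A
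= \mu \otimes A.
\end{equation}
This is (b).

Tensoring with $\hCl$ is an equivalence of categories, because $\hCl$ has a tensor inverse. So \eqref{eq:inversion} shows that $T_\U$ has a left inverse. The isomorphism $\U^*$ has the transposed pairing: it replaces $L_x$ by $L_x^{-1}$ and exchanges the two circles. Hence \eqref{eq:inversion} applies with the roles exchanged, and $T_\U \circ (T_{\U^*} \otimes \Cl)$ is invertible. So $T_\U$ has a right inverse as well.

Thus $T_\U$ is invertible, and by symmetry so is $T_{\U^*}$. They induce the isomorphisms in (c). These are module maps, since the cycles defining them are linear over $C_0(X) \otimes \C$.

It remains to prove the converse in (a). Suppose that $T_\U$ is invertible. Restricting to $x$ and to the trivial group, we find that
$$
K^*(E_x) \longrightarrow K^*(\hat E_x), \qquad \xi \longmapsto \hat p_!(L_x \otimes p^*\xi)
$$
is bijective. Tensoring with a line bundle from either factor is invertible, so we may assume that $c_1(L_x)$ lies in $H^1(E_x) \otimes H^1(\hat E_x)$. The Chern character identifies the $K$-theory of a torus with its integral cohomology. By the index theorem for families, the map becomes $\pm\int_{E_x} e^{c_1(L_x)}\,\mathrm{ch}\,\xi$. Its component in $H^n(\hat E_x) \cong \Z$ is $\pm\,\mathrm{rank}(\xi)\det\langle\ ,\ \rangle$. Surjectivity forces $\det\langle\ ,\ \rangle = \pm 1$. \qed

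\subsection{Example} \label{subsec:example}

We first show that T-duals need not be unique in higher rank. Let $G = \R^2/\Z^2$ and $\phi = 1$, let $X$ be a point, and let $E = G$. Then $h = 0$, and $c_1(E) = (x_1, x_2)$ in $H^*(BG) = \Z[x_1, x_2]$. For each $k > 0$, the bundle $\hat E$ with $c_1(\hat E) = k(x_2, -x_1)$ occurs in a T-dual, by Lemma \ref{lem:thom}. It is $G/\Gamma$ with $\Gamma = (\Z/k)^2$. Theorem \ref{thm:main} says that the $\hat h$-twisted representation group of $\Gamma$ is $K^2_G(G) = \Z$. This agrees with the Stone--von Neumann theorem for the finite Heisenberg group.

The second example proves Theorem \ref{thm:weak}(b). Let $M = S^1 \cup_3 e^2$ be the Moore space, and let $X_0$ be the $3$-skeleton of $M \times M$. Then $H^1(X_0; \Z) = 0$ and $H^4(X_0; \Z) = 0$. Let $a, \hat a \in H^1(X_0; \Z/3)$ be the generators coming from the two factors, and let $\mathsf{b}$ be the integral Bockstein. Take principal circle bundles with $c_1(E) = \mathsf{b}a$ and $c_1(\hat E) = \mathsf{b}\hat a$. By Lemma \ref{lem:thom} they carry T-dual classes $h$ and $\hat h$. Put
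$$
\eta = \mathsf{b}(a \cup \hat a) \in H^3(X_0; \Z).
$$

Modulo $3$, this class is $\mathsf{b}a \cup \hat a - a \cup \mathsf{b}\hat a$, which is nonzero by the K\"unneth formula. Since $H^1(X_0; \Z) = 0$, the Gysin sequence gives $\hat\pi^*\eta \neq 0$. On $E \times_{X_0} \hat E$ both Chern classes vanish, so $a$ and $\hat a$ lift to integral classes there. Hence $\hat p^*\hat\pi^*\eta = 0$.

It follows that $(\hat E, \hat h + \hat\pi^*\eta)$ also satisfies \eqref{eq:relations}. Every automorphism of $\hat E$ is homotopic to the identity, again because $H^1(X_0; \Z) = 0$. So this pair is not isomorphic to $(\hat E, \hat h)$. Finally, pairs over $X = \Z/2 \times X_0$ are the same as non-equivariant pairs over $X_0$, for either $\phi$. This proves Theorem \ref{thm:weak}(b).

The class $\hat\pi^*\eta$ is also a counterexample to \cite[Lemma 5.3]{G1}. In the spectral sequence of $E \times_{X_0} \hat E$, the class $\eta$ is hit by $d_3$, whose contribution is discarded in the proof of that lemma.

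\subsection{The proof of Theorem \ref{thm:weak}}

Only (a) remains. Let $G = \Z/2$, and let $\hat E$ be a Real circle bundle over a finite $G$-CW complex. For $k > 0$, let $f : \hat E \to \hat E_k$ be the quotient by the $k$-torsion subgroup of the circle. Then $\hat E_k$ is a Real circle bundle, and $f^*\hat\omega_k = k\hat\omega$.

\begin{lem} \label{lem:power}
If $k$ is odd and $h' \in H^3_G(\hat E_k)$, then
$$
f^* : \ K_G^{h' + *}(\hat E_k) \longrightarrow K_G^{f^*h' + *}(\hat E)
$$
becomes bijective after inverting $k$.
\end{lem}

\begin{proof}
Over a cell of $X$, the bundles and the twist are pulled back from an orbit. By induction on cells and the five lemma, we may assume that $X$ is an orbit. Over a free orbit, $f^*$ is the map on $K^*(S^1)$ induced by a map of degree $k$, and the claim is clear.

Let $X$ be a fixed point. Since $H^2_G(X; \hat\Lambda) = 0$, both circles are the unit circle with complex conjugation, and $f(z) = z^k$. This map is the identity on the fixed set $\{\pm 1\}$. So it suffices to treat the groups relative to $\{\pm 1\}$.

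The complement of $\{\pm 1\}$ consists of two arcs exchanged by $G$. Hence the relative group is the compactly supported $K$-group of either arc. It is $0$ in even degrees and $\Z$ in odd degrees. Forget the action, and trivialize the ungraded twist on the circle. In odd degrees the relative group then embeds in $K^1(S^1, \{\pm 1\}) = \Z^2$ as $\{(u, \epsilon u)\}$ for a sign $\epsilon$, where both arcs are oriented counterclockwise.

Under $f$, the upper arc covers the upper arc $(k+1)/2$ times and the lower arc $(k-1)/2$ times. So $f^*$ is multiplication by $(k+1)/2 + \epsilon(k-1)/2$, which is $k$ or $1$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:weak}(a)]
We may assume that $X/G$ is connected. Since $p^*h = \hat p^*\hat h$, the Mayer--Vietoris sequence gives $\Theta \in H^3_G(S)$ restricting to $h$ and $\hat h$. As $n = 1$, we have $\delta\Theta = k\,\omega \times \hat\omega$ for an integer $k$. Restricting as in Lemma \ref{lem:thom} gives $\pi_*h = k\,c_1(\hat E)$ and $\hat\pi_*\hat h = k\,c_1(E)$. So, by \eqref{eq:relations}, the integer $N = k - 1$ kills both Chern classes.

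Therefore $N\omega = \delta a$ and $N\hat\omega = \delta\hat a$ for some $a \in H^1_G(E; \Lambda)$ and $\hat a \in H^1_G(\hat E; \hat\Lambda)$. The class $\partial(a \times \hat a)$ vanishes on $E$ and on $\hat E$. By \eqref{eq:mv}, its image under $\delta$ is $\pm N^2\,\omega \times \hat\omega$. Adding multiples of it to $\Theta$, we can change $k$ by any multiple of $N^2$.

Fix a prime $q$. If $N = 0$, then $k = 1$. Otherwise, since $k$ is prime to $N$, the Chinese remainder theorem lets us make $k$ positive and prime to $2q$.

We have $c_1(E) \cup c_1(\hat E_k) = k\,c_1(E) \cup c_1(\hat E) = 0$. So the join of $E$ and $\hat E_k$ has a Thom class $\Th$. Its pull-back to $S$ has the same image under $\delta$ as $\Theta$. By \eqref{eq:join}, we can choose $\Th$ so that this pull-back equals $\Theta$. Then $h' = \Th|_{\hat E_k}$ satisfies $f^*h' = \hat h$, and $(\hat E_k, h')$ is T-dual to $(E, h)$. Theorems \ref{thm:pair}(d) and \ref{thm:main} give module maps
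$$
K_G^{h + V + *}(E) \overset{\cong}{\longrightarrow} K_G^{h' + *}(\hat E_k)
\overset{f^*}{\longrightarrow} K_G^{\hat h + *}(\hat E).
$$
By Lemma \ref{lem:power}, the composition is bijective after localization at $q$.

In each degree these groups are finitely generated, by induction on cells. Finitely generated abelian groups with isomorphic localizations at every prime are isomorphic, which completes the proof.
\end{proof}

\end{document}
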